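\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BPFA}{\mathsf{BPFA}}
\newcommand{\MA}{\mathsf{MA}_{\aleph_1}}
\newcommand{\eL}{\mathbf{L}}
\newcommand{\HH}{\mathbf{H}(\omega_2)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbf{\Gamma}}
\newcommand{\bPi}{\mathbf{\Pi}}
\newcommand{\bSigma}{\mathbf{\Sigma}}
\newcommand{\bDelta}{\mathbf{\Delta}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}

\title{Definable MAD families without localization}
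\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fischer, Schrittesser and Weinert that there is an infinite $\bPi^1_2$ MAD family if the Bounded Proper Forcing Axiom holds and $\omega_1$ is not remarkable in $\eL$. The proof shows that the forcing axiom alone yields an infinite MAD family which is an intersection of $\aleph_1$ Borel sets.
\end{abstract}

\maketitle

\section{Introduction}

\paragraph{A}
Mathias \cite{mathias} proved that an infinite MAD family is never analytic, and Miller \cite{miller} found a co-analytic one in $\eL$. Recall that two sets are \emph{almost disjoint} if their intersection is finite. A \emph{MAD family} is a set of pairwise almost disjoint infinite subsets of $\omega$ such that every infinite subset of $\omega$ has infinite intersection with one of them.

\medskip

Forcing axioms raise the least possible complexity of such a family. Under $\MA$, no infinite MAD family is $\bSigma^1_2$, or even a union of $\aleph_1$ analytic sets \cite{tornquist18}. Fischer, Schrittesser and Weinert showed that under the Bounded Proper Forcing Axiom, $\BPFA$, the class $\bPi^1_2$ does contain one, unless $\omega_1$ is large in $\eL$.

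\begin{theorem}[\cite{fsw}]\label{t.main}
Assume $\BPFA$. If $\omega_1$ is not remarkable in $\eL$, then some infinite MAD family is $\bPi^1_2$.
\end{theorem}

We give a short proof, by way of the following statement, which appears to be new.

\begin{theorem}\label{t.intersection}
Assume $\BPFA$. Then some infinite MAD family is an intersection of $\aleph_1$ co-analytic sets.
\end{theorem}

Every co-analytic set is an intersection of $\aleph_1$ Borel sets, so one may read `Borel' for `co-analytic' here. The anti-large cardinal assumption plays no part in the construction of the family. It is needed only afterwards, to see that all such intersections are $\bPi^1_2$.

\medskip

\paragraph{B}
The proof in \cite{fsw} builds the family and its definition together, in a recursion of length $\omega_2$. Each new member codes the entire construction before it, along with an infinite sequence of `localizers', which are obtained by reshaping and make the coding visible to all suitable countable models. A further induction shows that the resulting formula admits no unintended members.

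We start instead from the obvious MAD family, chosen greedily along a well-ordering, and cut each member in two so that both halves code a witness to its membership. This is T\"ornquist's device \cite{tornquist13} for turning a $\bSigma^1_2$ MAD family into a $\bPi^1_1$ one. It needs witnesses to be unique, which he arranges by Kond\^o's theorem, and it is noted in \cite{fsw} that his proof does not lift to the next level. Fischer, Khomskii, Li and Millhouse \cite{fklm} recently isolated the required uniqueness as a principle, \emph{Functional Projection}, studied earlier by Kanovei and Lyubetsky. They showed that it suffices for T\"ornquist's argument at every projective level, and that it holds in $\eL[U]$.

Our main point is that unique witnesses are easy to obtain under $\BPFA$ if one works with intersections of $\aleph_1$ co-analytic sets rather than with formulas. To see that a real codes a model of size $\aleph_1$, it is then enough to count the conditions involved (Lemma~\ref{l.projection}). This replaces the localization arguments of \cite{fsw} and of Caicedo and Friedman \cite{caicedo-friedman}, who showed that $\Sigma_1$ predicates over $\HH$ are $\bSigma^1_3$ under $\MA$ and $\omega_1=\omega_1^{\eL}$. Witnesses are made unique by letting each one certify that the previous one was least. We take this idea from the minimal local witnesses of \cite{fsw}; in our setting it becomes a few lines about arbitrary $\bSigma_1$ sets (Lemma~\ref{l.unique}).

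Apart from textbook material, we quote three results: the well-ordering of Caicedo and Veli\v{c}kovi\'c, Solovay's almost disjoint coding, and Schindler's theorem on remarkable cardinals. The same three are quoted without proof in \cite{fsw}.

\medskip

\paragraph{C}
In \S\ref{s.wo} we recall the well-ordering and define the greedy family. Section~\ref{s.coding} contains two applications of almost disjoint coding. The theorems are proved in \S\ref{s.proof}, and \S\ref{s.questions} lists two questions.

\section{A well-ordering with $\bSigma_1$ initial segments}\label{s.wo}

We write $\R$ for $\mathcal P(\omega)$, identified with $2^\omega$. A relation is $\bSigma_1$ if it is definable over $\HH$ by a $\Sigma_1$ formula with a parameter from $\HH$, and $\bDelta_1$ if its complement is $\bSigma_1$ as well. Since $\HH$ satisfies Collection, the $\bSigma_1$ relations are closed under bounded quantification.

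\begin{definition}
A well-ordering $\prec$ of $\R$ is \emph{good} if its proper initial segments have size at most $\aleph_1$ and the relation $I=\{y: y\prec x\}$ between $x$ and $I$ is $\bSigma_1$.
\end{definition}

Such an ordering is $\bDelta_1$, and the quantifier $(\forall y\prec x)$ preserves $\bSigma_1$, because it can be written as a quantifier bounded by $I$.

\begin{fact}[Caicedo and Veli\v{c}kovi\'c \cite{caicedo-velickovic}]\label{f.wo}
$\BPFA$ implies that $\R$ has a good well-ordering.
\end{fact}

The clause about initial segments comes from their construction of the ordering; we quote the result in the form in which it is quoted in \cite[\S2]{fsw}.

\begin{lemma}\label{l.greedy}
If $\R$ has a good well-ordering $\prec$, then there is an infinite $\bSigma_1$ MAD family.
\end{lemma}

\begin{proof}
Let $\mathcal A_0$ be a partition of $\omega$ into infinitely many infinite sets. By recursion along $\prec$, let $B\subseteq\R$ be the set such that for every real $z$,
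\begin{equation}\label{e.greedy}
z\in B\iff z\text{ is infinite and almost disjoint from all of }\mathcal A_0\cup\{y\in B: y\prec z\}.
\end{equation}
Then $\mathcal A_0\cup B$ is an infinite MAD family. A real $x$ lies in $B$ if and only if it lies in some set of reals $B'\in\HH$ which satisfies \eqref{e.greedy}, in place of $B$, for all $z\preceq x$. This is a $\bSigma_1$ condition.
\end{proof}

\section{Coding and projection}\label{s.coding}

\begin{definition}
A subset of a Polish space belongs to $\G$ if it is an intersection of at most $\aleph_1$ co-analytic sets.
\end{definition}

The class $\G$ is closed under Borel preimages and under intersections of $\aleph_1$ sets.

\begin{lemma}\label{l.delta}
Every set $P\subseteq\R^n$ in $\G$ is $\bDelta_1$.
\end{lemma}

\begin{proof}
There are trees $T_\alpha$ on $2^n\times\omega$, for $\alpha<\omega_1$, such that $x\in P$ if and only if every section $T_\alpha(x)$ is well-founded. Well-foundedness is $\bDelta_1$, and the sequence of trees belongs to $\HH$.
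\end{proof}

\begin{fact}[Solovay; see \cite{martin-solovay} or {\cite[Ch.~II, \S2]{kunen}}]\label{f.adc}
Assume $\MA$. Let $\mathcal F$ be a family of $\aleph_1$ pairwise almost disjoint infinite subsets of $\omega$, and let $\mathcal F'\subseteq\mathcal F$. Then some $c\subseteq\omega$ has infinite intersection with each member of $\mathcal F'$ and with no other member of $\mathcal F$.
\end{fact}

Identify $\omega\times 2^{<\omega}$ with $\omega$. The sets $s_{y,n}=\{(n,y\res k):k\in\omega\}$, for $y\in\R$ and $n\in\omega$, are pairwise almost disjoint. For reals $c$ and $y$ put
\[
c[y]=\{n\in\omega: c\cap s_{y,n}\text{ is infinite}\}.
\]
The map $(c,y)\mapsto c[y]$ is Borel. Under $\MA$, Fact~\ref{f.adc} gives:
\begin{equation}\label{e.coding}
\text{If $Y\subseteq\R$ has size $\aleph_1$, every function $Y\to\R$ is of the form $y\mapsto c[y]$.}
\end{equation}

The anti-large cardinal assumption enters through the next two statements. The second goes back to Martin and Solovay \cite{martin-solovay}, and we include its proof.

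\begin{fact}[Schindler \cite{schindler01,schindler04}]\label{f.schindler}
Under $\BPFA$, either $\omega_1$ is remarkable in $\eL$, or $\omega_1=\omega_1^{\eL[r]}$ for some real $r$.
\end{fact}

\begin{lemma}\label{l.ms}
Assume $\MA$ and $\omega_1=\omega_1^{\eL[r]}$ for a real $r$. Then every set $P\subseteq\R$ in $\G$ is $\bPi^1_2$.
\end{lemma}

\begin{proof}
The set $Y=\R\cap\eL[r]$ is $\bSigma^1_2$ and has size $\aleph_1$. Let $C\subseteq\R\times\R$ be a universal co-analytic set. Then $P$ is an intersection of $\aleph_1$ sections of $C$, so by \eqref{e.coding} there is a real $c$ such that
\[
x\in P\iff(\forall y)\,\big(y\in Y\Rightarrow (c[y],x)\in C\big).\qedhere
\]
\end{proof}

The following lemma takes the place of localization.

\begin{lemma}\label{l.projection}
Assume $\MA$. Every $\bSigma_1$ set $S\subseteq\R^n$ is the projection of a set $P\subseteq\R^n\times\R$ in $\G$.
\end{lemma}

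\begin{proof}
We may assume $n=1$. Let $S=\{x:\HH\vDash\phi(x,p)\}$ with $\phi$ a $\Sigma_1$ formula. We first describe $S$ in the usual way by structures on a fixed set, and then code these structures by reals.

Fix a transitive $N\in\HH$ with $\omega\cup\{p\}\subseteq N$, and a set $U\supseteq N$ with $|U\setminus N|=\aleph_1$. In the language of set theory with a unary predicate $X$ and a constant for $p$, consider the sentence
\[
\text{Extensionality}\ \wedge\ (\exists v)\,\big[(\forall u)\,(u\in v\leftrightarrow X(u))\wedge\phi(v,p)\big].
\]
Let $\theta$ be its Skolem normal form, a universal sentence with finitely many new function symbols. Then $x\in S$ if and only if there are a relation $E\subseteq U^2$ and functions $f_1,\dots,f_m$ on $U$ such that
\begin{enumerate}[(a)]
\item $E$ is well-founded,
\item $u\mathrel{E}v\iff u\in v$, for all $u\in U$ and $v\in N$,
\item $(U,E,x,p,f_1,\dots,f_m)\vDash\theta$.
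\end{enumerate}
Indeed, if $x\in S$, take a transitive $M\supseteq N\cup\{x\}$ with $M\vDash\phi(x,p)$ and $|M\setminus N|=\aleph_1$. Copy it to $U$ by a bijection fixing $N$ pointwise, and add Skolem functions. Conversely, given (a)--(c), the transitive collapse of $(U,E)$ fixes $N$ pointwise by (b). Its range is therefore a transitive subset of $\HH$ which contains $x$ and $p$ and satisfies $\phi(x,p)$. So $x\in S$.

Represent $E$ by a function $f_0\colon U^2\to U$, with $u\mathrel{E}v$ meaning $f_0(u,v)=0$. Identify the disjoint union of the domains of $f_0,\dots,f_m$ with a set $Y$ of $\aleph_1$ reals. The whole structure is then a single function $g\colon Y\to U$.

Fix a co-analytic set $W\subseteq\R$ partitioned into non-empty Borel sets $W_u$, for $u\in U$; for example, take the codes for countable well-orderings, sorted by order type. Each real $c$ determines a partial function $g_c$ from $Y$ to $U$ by
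\[
g_c(y)=u\iff c[y]\in W_u.
\]
For fixed $y$ and $u$ this is a Borel condition on $c$. By \eqref{e.coding}, every $g\colon Y\to U$ equals some $g_c$. Hence $S$ is the projection of
\[
P=\{(x,c): g_c\text{ is total and $(x,g_c)$ satisfies (a)--(c)}\}.
\]
It remains to count conditions.
\begin{itemize}
\item Totality says that $c[y]\in W$ for each $y\in Y$. These are $\aleph_1$ co-analytic conditions.
\item Write $U$ as an increasing union of countable sets $U_\alpha$, for $\alpha<\omega_1$. Then (a) says that $E$ is well-founded on each $U_\alpha$. These are again $\aleph_1$ co-analytic conditions.
\item Since $\theta$ is universal, any failure of (b) or (c) is already determined by finitely many values of $g_c$ and finitely many bits of $x$. There are only $\aleph_1$ such finite patterns, and avoiding one of them is a Borel condition on $(x,c)$.
\end{itemize}
Thus $P\in\G$.
\end{proof}

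\section{Proof of Theorem~\ref{t.main}}\label{s.proof}

We prove the following statement, which also contains the general form of the theorem given in \cite[Theorem~4.1]{fsw}.

\begin{theorem}\label{t.general}
Assume $\MA$ and that $\R$ has a good well-ordering. Then $\G$ contains an infinite MAD family. If moreover $\omega_1=\omega_1^{\eL[r]}$ for some real $r$, this family is $\bPi^1_2$.
\end{theorem}

As $\BPFA$ implies $\MA$, Theorem~\ref{t.intersection} follows by Fact~\ref{f.wo}, and Theorem~\ref{t.main} by Facts~\ref{f.wo} and~\ref{f.schindler}.

\subsection{Coding into a MAD family}

The next lemma is a variant of T\"ornquist's argument from \cite{tornquist13}. By a \emph{function in $\G$} we mean a function from a subset of $\R$ to $\R$ whose graph is in $\G$.

\begin{lemma}\label{l.split}
If an infinite MAD family $\mathcal A$ is the domain of a function $F$ in $\G$, then $\G$ contains an infinite MAD family.
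\end{lemma}

\begin{proof}
We construct the family on $\omega\times2$. For a function $f\subseteq\omega\times 2$ with infinite domain $\{n_0<n_1<\cdots\}$, let $w(f)=\{k: f(n_k)\neq f(n_{k+1})\}$. Put
\[
\mathcal B=\{f:\dom f\in\mathcal A\text{ and }w(f)=F(\dom f)\}.
\]
This is the preimage of the graph of $F$ under the Borel map $f\mapsto(\dom f,w(f))$, whose domain is Borel. So $\mathcal B\in\G$.

For each $a\in\mathcal A$, exactly two members of $\mathcal B$ have domain $a$, and they partition $a\times2$. Hence $\mathcal B$ is infinite and its members are pairwise almost disjoint. If $b\subseteq\omega\times2$ is infinite, then its projection to $\omega$ has infinite intersection with some $a\in\mathcal A$. So $b$ has infinite intersection with $a\times 2$, and thus with one of its two halves.
\end{proof}

\subsection{Unique witnesses}

Lemma~\ref{l.projection} provides witnesses, but not unique ones. Being the least witness is only a $\bSigma_1$ property, so it needs a witness in turn. We repeat this $\omega$ times.

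\begin{lemma}\label{l.unique}
Assume $\MA$ and let $\prec$ be a good well-ordering of $\R$. Then every $\bSigma_1$ set $S\subseteq\R$ is the domain of a function in $\G$.
\end{lemma}

\begin{proof}
Let $S_1=S$. Given a $\bSigma_1$ set $S_n\subseteq\R^n$, use Lemma~\ref{l.projection} to choose $P_n\subseteq\R^{n+1}$ in $\G$ with projection $S_n$, and let
\[
S_{n+1}=\{(s,y)\in P_n:(\forall z\prec y)\,(s,z)\notin P_n\}.
\]
This set is $\bSigma_1$ by Lemma~\ref{l.delta}, so the recursion continues. Since $S_{n+1}\subseteq P_n$ and $P_n$ projects onto $S_n$, the following two descriptions define the same set:
\[
P=\{t\in\R^\omega:(\forall n\geq1)\ t\res n\in S_n\}
 =\{t\in\R^\omega:(\forall n\geq1)\ t\res(n+1)\in P_n\}.
\]
The second shows that $P\in\G$. Each element of $S_n$ has exactly one extension in $S_{n+1}$, so the first shows that $t\mapsto t(0)$ is a bijection from $P$ onto $S$. Identifying $\R^{\omega\setminus\{0\}}$ with $\R$ by a homeomorphism turns $P$ into the graph of the required function.
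\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.general}]
By Lemma~\ref{l.greedy} there is an infinite $\bSigma_1$ MAD family. By Lemma~\ref{l.unique} it is the domain of a function in $\G$, so by Lemma~\ref{l.split} there is an infinite MAD family in $\G$. The last assertion is Lemma~\ref{l.ms}.
\end{proof}

\begin{remark}
Every $\bSigma^1_3$ set is $\bSigma_1$, by Shoenfield absoluteness. Lemmas~\ref{l.unique} and~\ref{l.ms} therefore show that the hypotheses of Theorem~\ref{t.main} imply $\bPi^1_2$-Functional Projection: every $\bSigma^1_3$ set is the domain of a function with $\bPi^1_2$ graph. So the other complexity reductions of \cite{fklm}, such as the one for maximal independent families, apply under these hypotheses too.
\end{remark}

\section{Questions}\label{s.questions}

The well-foundedness conditions in Lemma~\ref{l.projection} lead to Borel sets of unbounded rank.

\begin{question}
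Does $\BPFA$ imply that some infinite MAD family is an intersection of $\aleph_1$ Borel sets of bounded rank?
\end{question}

It is asked in \cite{fsw} whether the bounded forcing axiom for Axiom~A posets suffices for Theorem~\ref{t.main}. That question has a counterpart with no anti-large cardinal assumption.

\begin{question}
Does this weaker axiom imply the conclusion of Theorem~\ref{t.intersection}?
\end{question}

\end{document}
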